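\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Thin Lie algebras beyond the second diamond]{The structure of thin Lie algebras\\ beyond the second diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite-dimensional thin Lie algebra of odd characteristic $p$ has its second diamond in degree $3$, $5$, $q$ or $2q-1$, where $q$ is a power of $p$.
Those with second diamond in degree $q>5$, the Nottingham algebras, have recently been classified for $p>3$.
We classify the other large class, with second diamond in degree $2q-1$, for all $q>4$.
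Such an algebra either has codimension one in a graded Lie algebra of maximal class, or belongs to an explicit sequence of loop algebras of Hamiltonian type.
This was conjectured by Avitabile and Mattarei.
The result extends to characteristic two, provided the algebra is metabelian below its second diamond.

For $p>3$ we also determine the thin Lie algebras $L$ with second diamond in degree three and $L/L^6$ metabelian.
This completes the classification of the infinite-dimensional thin Lie algebras with $L/L^6$ metabelian over any field of characteristic greater than three.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A graded Lie algebra
\[
L=\bigoplus_{i=1}^{\infty}L_i
\]
over a field $\F$ is called \emph{thin}~\cite{CMNS} when $L_1$ is two-dimensional and $[uL_1]=L_{i+1}$ for each $i$ and each nonzero $u\in L_i$.
The latter condition is known as the \emph{covering property}.
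All thin Lie algebras in this paper are infinite-dimensional.
They therefore have trivial center, and each of their nonzero graded ideals contains a Lie power $L^j=\bigoplus_{i\ge j}L_i$.
The notion is modeled on the thin $p$-groups of~\cite{Br}, and gives the first nontrivial test case for a classification of Lie algebras by width and obliquity.

The components of $L$ have dimension one or two, and those of dimension two are its \emph{diamonds}.
The algebras in which $L_1$ is the only diamond are the graded Lie algebras of maximal class.
They were classified in~\cite{CN,Ju}, and it is customary not to count them as thin.
The basic invariant of a thin Lie algebra is then the degree $k$ of its second diamond.
In odd characteristic $p$ the quotient $L/L^k$ is metabelian~\cite{CJ}, and $k$ is one of $3$, $5$, $q$ and $2q-1$, with $q$ a power of $p$~\cite{CMNS,AJ}.
In characteristic two, the non-metabelian possibilities for $L/L^k$ were found by Avitabile, Jurman and Mattarei~\cite{AJM}, on the hypothesis that $L/L^6$ is metabelian.

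Those results concern the beginning of $L$, and were meant as a first step towards determining all of it.
When $k=q>5$ and $p>3$ one speaks of \emph{Nottingham algebras}, and their classification has recently been completed by Avitabile, Caranti and Mattarei~\cite{ACM}.
The algebras with $k=2q-1$, named \emph{$(-1)$-algebras} in~\cite{CM99}, form the other main class, and their classification has remained open.

In the known $(-1)$-algebras each diamond after the first has a \emph{type}, which is a scalar or $\infty$.
Caranti and Mattarei~\cite{CM99} matched the $(-1)$-algebras in which all types are infinite with a family of algebras of maximal class.
They also showed that there is just one $(-1)$-algebra, for a given $q$, whose second diamond has finite type.
Algebras with diamonds of both kinds were constructed in~\cite{AM05}, and Avitabile proved that each of them is determined by its structure up to the earliest diamond of finite type (see~\cite[Section~4]{AM09}).
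In~\cite{AM09} Avitabile and Mattarei conjectured that there are no further $(-1)$-algebras, at least in odd characteristic.
They located the earliest diamond of finite type on the assumption that the preceding diamonds are $q-1$ degrees apart, and they singled out the removal of that assumption as the main obstacle to a classification.
They also left open whether every diamond has a type, whether the degrees and types of the diamonds determine the algebra, and which distances between diamonds can occur.

We answer these questions and prove the conjecture for all $q>4$, in every positive characteristic.
In odd characteristic this omits only $q=3$.
The proof begins by showing that every $(-1)$-algebra has codimension one in a Lie algebra of maximal class, which need not be graded as such.
In the larger algebra we find elements of low degree which commute with one of the generators.
Their adjoint action carries the initial pattern of diamond types along the whole of $L$, however irregularly the diamonds may be spaced.

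One further class occurs among the thin Lie algebras with $L/L^6$ metabelian, namely, those with $k=3$.
The metabelian ones correspond to the quadratic extensions of $\F$~\cite{GMY}.
Many others were found in~\cite{ACGMNO} inside algebras of maximal class over such an extension, and were characterized there by the existence of non-scalar endomorphisms of degree zero of the module $L^3$.
We show that this construction is exhaustive if the characteristic is not two or three.
Combined with~\cite{ACM}, our results account for all thin Lie algebras with $L/L^6$ metabelian in characteristic greater than three.

The results are stated in Section~\ref{sec:main}.
In Section~\ref{sec:chains} we describe a $(-1)$-algebra between two consecutive diamonds.
The classification of $(-1)$-algebras is proved in Section~\ref{sec:proof}, and the case $k=3$ is treated in Section~\ref{sec:three}.
The proofs use neither machine calculations nor the classification of algebras of maximal class.

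\section{Main results}\label{sec:main}

Long Lie brackets are left-normed, and an exponent indicates a repeated entry, so that $[uvw^2]=[[[uv]w]w]$.
Powers of $p$ include $1$.

We first recall some terminology from~\cite{CMN,CN}.
Let $M$ be an infinite-dimensional graded Lie algebra of maximal class.
Its \emph{two-step centralizers} are the lines $C_{M_1}(M_i)$, for $i\ge2$.
Suppose that exactly two distinct lines occur, say $\F Y=C_{M_1}(M_2)$ and $\F x$.
Then $M$ has a basis consisting of $x$ and the initial segments of an infinite bracket
\[
[Yx^{\ell_1-1}\,Yx^{\ell_2-1}\,Yx^{\ell_3-1}\cdots].
\]
The numbers $\ell_j$ are the \emph{constituent lengths} of $M$, and they determine $M$.
According to~\cite{CMN}, the characteristic $p$ is positive, $\ell_1=2q$ for a power $q$ of $p$, and $q\le\ell_j\le2q$ for all $j$.
Following~\cite{CM99}, we consider the subalgebra $\LL(M)$ generated by $x$ and $y=[Yx]$.
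It has codimension one in $M$, and we grade it by the number of occurrences of $x$, so that $x$ and $y$ have degree one.

By a \emph{$(-1)$-algebra with parameter $q$} we mean a thin Lie algebra $L$ of characteristic $p>0$ with second diamond $L_{2q-1}$, where $q$ is a power of $p$, such that $L/L^{2q-1}$ is metabelian.
For odd $p$ the last condition is automatic by~\cite{CJ}.
We assume $q>4$ and choose a basis $x,y$ of $L_1$ with $[L_2y]=0$.
A diamond $L_h$ with $h>1$ is said to have \emph{type} $\lambda\in\F^*\cup\{\infty\}$ if $L_{h-1}$ is spanned by a single element $v$, and
\[
[vyy]=0,\qquad [vxy]+[vyx]=0,\qquad [vxx]=\lambda^{-1}[vyx],
\]
where $\infty^{-1}=0$.
A different choice of $x$ and $y$ multiplies all types by the same nonzero scalar.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic $p>0$, and let $L$ be a $(-1)$-algebra over $\F$ with parameter $q>4$.
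\begin{enumerate}
\item Every diamond after the first has a type, and $y$ centralizes every one-dimensional component which does not immediately precede a diamond.
Hence $L$ is determined by the degrees and types of its diamonds.
\item If all types are infinite, then $L\cong\LL(M)$ for a graded Lie algebra of maximal class $M$ with exactly two distinct two-step centralizers and first constituent of length $2q$.
The algebra $M$ is unique up to isomorphism.
\item Otherwise there is a power $m$ of $p$ such that the diamonds after the first occur precisely in the degrees $a(q-1)+1$ with $a>1$ and $a\not\equiv1\pmod{pm}$.
After $y$ is rescaled, such a diamond has type $i$ if $a=im+1$, and type $\infty$ if $a\not\equiv1\pmod m$.
\end{enumerate}
Conversely, every $M$ as in~(2), and every $m$ as in~(3), arises from a $(-1)$-algebra.
\end{theorem}

We write $\HH(q,m)$ for the algebra of assertion~(3).
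It is a loop algebra of a Hamiltonian algebra of dimension $pmq-1$, and appears in~\cite{CM99,CM05} for $m=1$ and in~\cite{AM05} for $m>1$.
Thus a single diamond of finite type, wherever it occurs, forces $L$ to be periodic.
Theorem~\ref{thm:main} also shows that every $(-1)$-algebra with $q>4$ is defined over the prime field.

Now let $\E$ be a quadratic extension of $\F$, and let $M$ be any infinite-dimensional graded Lie algebra of maximal class over $\E$.
Let $U$ be the $\F$-span of an $\E$-basis of $M_1$, and suppose that $U$ meets every two-step centralizer of $M$ trivially.
It is shown in~\cite{ACGMNO} that $U$ generates a thin Lie algebra over $\F$, all of whose components except the second are diamonds.
We denote it by $\mathcal Q(M,U)$.

\begin{theorem}\label{thm:three}
Let $L$ be a thin Lie algebra over a field of characteristic different from two and three.
If $L_3$ is a diamond and $L/L^6$ is metabelian, then $L\cong\mathcal Q(M,U)$ for some $\E$, $M$ and $U$ as above.
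\end{theorem}

\begin{cor}\label{cor:all}
Let $L$ be a thin Lie algebra of characteristic $p>3$ with $L/L^6$ metabelian.
Then $L$ is a Nottingham algebra, or is isomorphic to one of the algebras $\LL(M)$, $\HH(q,m)$ and $\mathcal Q(M,U)$.
\end{cor}

\begin{proof}
By~\cite{CMNS,AJ} the degree $k$ of the second diamond is $3$, $5$, $q$ or $2q-1$.
If $k>3$ then $[yxy]=0$ for some basis $x,y$ of $L_1$.
As $L/L^6$ is metabelian, $L_5$ is then spanned by $[yx^4]$, and so $k\ne5$.
The case $k=q>5$ is that of Nottingham algebras, and Theorems~\ref{thm:main} and~\ref{thm:three} cover the other two.
\end{proof}

The Nottingham algebras are listed in~\cite{ACM}, and the algebras $M$ in~\cite{CN}.

We indicate what remains outside these results.
For $p>5$, a thin Lie algebra with $L/L^6$ not metabelian has $k=3$ or $5$.
If $\dim L_4=1$ it is one of the loop algebras of types $A_1$ and $A_2$ in~\cite{CMNS}.
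This leaves the case where $\dim L_4=2$ and $[L_2L_3]\neq0$, in which we know of no example, but which we have not excluded.
In characteristic two, Theorem~\ref{thm:main} deals with the algebras complementary to those studied in~\cite{AJM}, provided $k>7$.
It says nothing about those with $L/L^k$ not metabelian.

\section{Preliminary work on consecutive diamonds}\label{sec:chains}

In this section and the next, $L$ is a $(-1)$-algebra with parameter $q>4$.
We expand brackets by means of the identity
\[
[u[ab^n]]=\sum_{i=0}^n(-1)^i\binom ni[ub^iab^{n-i}].
\]
Its coefficients are those of $(1-T)^n\in\F_p[T]$.
In particular, they all equal $1$ when $n=q-1$, and they equal $-1$ for $q\le i\le n$ when $n=2q-1$.
All congruences without a stated modulus are modulo $p$.

Set $y_a=[yx^a]$.
Because $L/L^{2q-1}$ is metabelian we have
\begin{equation}\label{eq:R1}
[y_ay]=0\qquad\text{for }0\le a\le2q-4.
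\end{equation}
Call a diamond $L_h$ \emph{standard} if $L_{h-1}$ is spanned by an element $v=v_0$ with
\[
[vyy]=0,\qquad[vxy]+[vyx]=0,
\]
and there are homogeneous elements $v_1,\dots,v_{q-2}$ with $[v_bx]=v_{b-1}$ and $[v_by]=0$.
The covering property applied to $[vy]$ then shows that $[vxy]$ spans $L_{h+1}$.
Hence $[vxx]=c[vxy]$ for some $c\in\F$, and $L_h$ has type $-c^{-1}$.

The second diamond is standard, with $v_b=y_{2q-3-b}$.
In fact, as in~\cite{CM99}, we have $0=[v_1[xyy]]=[vyy]$ and $0=[y_{q-1}y_{q-1}]=[vyx]+[vxy]$.
Consequently,
\begin{equation}\label{eq:R2}
y_{2q-1}=c_1[y_{2q-2}y]\qquad\text{for some }c_1\in\F.
\end{equation}
Assertion~(1) of Theorem~\ref{thm:main} now follows by induction from the next result.
The lower bound on the distance in it is due to~\cite{AM09}, and the use of polynomials in its proof is borrowed from~\cite{Mat:const}.
That $[Lyy]=0$ holds in much greater generality was proved in~\cite{Mat:sandwich}.

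\begin{prop}\label{prop:chains}
Let $L_h$ be a standard diamond.
Then $L$ has a next diamond, which is standard and has degree $h+2q-1-e$, where $e$ is zero or a power of $p$ not exceeding $q$.
Furthermore, $y$ centralizes $L_{h+1},\dots,L_{h+2q-3-e}$.
\end{prop}

\begin{proof}
Set $u_i=-[vyx^i]$, so that $[u_0y]=0$, $[vxy]=u_1$ and $[vxx]=cu_1$.
Let $n\ge1$ be minimal with $[u_ny]\neq0$, and let $n=\infty$ if there is no such integer.
Then $u_i$ spans $L_{h+i}$ for $1\le i\le n$.

Assume for now that $n$ is finite, and put $w=u_n$.
We have $0=[u_{n-1}[xyy]]=[wyy]$.
Therefore $g=[wyx]$ spans $L_{h+n+2}$, and $[wxy]=\mu g$ for some $\mu\in\F$.
For $0\le b\le q-2$ and $0\le i\le n$, the only contributions to $[v_by_{b+i}]$ come from $[vyx^i]$ and $[vxyx^{i-1}]$, and so
\begin{equation}\label{eq:across}
[v_by_{b+i}]=(-1)^{b+1}\binom{b+i+1}{b+1}u_i.
\end{equation}
For $i=n+1$ the same holds modulo $\F[wy]$.
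Expanding $0=[v_b[y_{b+n}y]]$ we find
\begin{equation}\label{eq:binom}
\binom{n+b+1}{b+1}\equiv0\qquad\text{for }1\le b\le\min(q-2,\,2q-4-n).
\end{equation}
If $n<q-2$ this fails for $b=q-2-n$.
Hence $e=2q-2-n$ is at most $q$.

Suppose $e\ge2$.
Then $0=[v[y_ny]]=\bigl((-1)^n-(n+1)\bigr)[wy]$, and so $e+1\equiv-(-1)^e$.
For $e=2$ this forces $p=2$.
For $e\ge3$, Equation~\eqref{eq:binom} says that $\binom{e+1}{s}\equiv0$ for $2\le s\le e-1$, because $\binom{n+s}{s}=\pm\binom{e+1-2q}{s}\equiv\pm\binom{e+1}{s}$ for $s<q$.
Taking $s=2$, and recalling that $e+1\not\equiv0$, we see that $p$ divides $e$.
Hence $(1+T)^{e+1}=(1+T)(1+T^e)$ in $\F_p[T]$, and $e$ is a power of $p$.

Next we show that $\mu=-1$.
If $e\ge3$, then $n\equiv-2$, and this follows from
\[
0=[v[y_{n+1}y]]=-(n+2)[wxy]+[u_0y_{n+1}]=(-1)^{n+1}(1+\mu)g.
\]
Let $e\le2$, that is, $n\ge2q-4$, and suppose $\mu\neq-1$.
We obtain in turn
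\[
0=[u_{n-q+2}[y_{q-1}y]]=(1+\mu)[gy],\qquad
0=[u_{n-q+3}[y_{q-1}y]]=(1+\mu)[gxy].
\]
Thus $y$ centralizes $L_{h+n+2}=\F g$ and $L_{h+n+3}=\F[gx]$.
Letting both sides of~\eqref{eq:R2} act on $u_{n-2q+4}$ now gives $-(1+\mu)[gxx]=0$.
Hence $[gx]$ is central, a contradiction.

Therefore $[wxy]=-g\neq0=[wyy]$, and so $[wx]$ and $[wy]$ are linearly independent.
They span a diamond $L_{h+n+1}$, which is standard because $n\ge q-2$.

It remains to exclude $2q-1\le n\le\infty$.
In that case we have
\[
[vxy_{2q-1}]=[u_{2q-1}x]-c[u_{2q-1}y],\qquad
[vx[y_{2q-2}y]]=[u_{2q-1}y]-[u_1y_{2q-2}]=0.
\]
Hence $[u_{2q-1}x]=c[u_{2q-1}y]$ by~\eqref{eq:R2}.
If $n=2q-1$ this contradicts the previous paragraph, and if $n>2q-1$ it makes $u_{2q-1}$ central.
\end{proof}

When all types are infinite, the following derivation underlies the correspondence in~\cite{CM99}.
What matters here is that it exists whatever the types are.

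\begin{lemma}\label{lemma:D}
There is a derivation $D$ of $L$ with $Dx=y$ and $Dy=0$.
It annihilates the one-dimensional components, and if $v$ spans the component preceding a diamond then $D[vx]=[vy]$ and $D[vy]=0$.
\end{lemma}

\begin{proof}
These conditions define a linear map $D$.
The elements $g$ such that $D[ug]=[Du,g]+[u,Dg]$ for all $u\in L$ form a subalgebra, so we need only test $y$ and $x$.
For $g=y$ all three terms vanish.
For $g=x$ the equation reads $D[ux]=[Du,x]+[uy]$.
It is clear for $u=x$ and for $u=v$, and for $u=[vx]$ it is the relation $[vyx]+[vxy]=0$.
For $u=y$, for $u=[vy]$, and for $u$ in any of the remaining components, all terms vanish.
\end{proof}

Form the extension $\widehat L=L\oplus\F Y$, where $[Yu]=Du$.
By Proposition~\ref{prop:chains} and Lemma~\ref{lemma:D} it has a basis consisting of $x$ and of elements $u_{j,i}$, for $j\ge1$ and $0\le i<\ell_j=2q-e_j$, where $u_{1,0}=Y$ and $e_1=0$.
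Writing $t_j=u_{j,\ell_j-1}$, we have
\begin{equation}\label{eq:table}
\begin{aligned}
[u_{j,i}x]&=u_{j,i+1},&\qquad[u_{j,i}Y]&=0\qquad\text{for }i<\ell_j-1,\\
[t_jx]&=c_ju_{j+1,1},&[t_jY]&=u_{j+1,0}.
\end{aligned}
\end{equation}
Indeed, $u_{1,i}=[Yx^i]$, and for $j>1$ the $u_{j,i}$ are the elements $u_i$ attached to the $j$th diamond in the proof of Proposition~\ref{prop:chains}.
The $(j+1)$st diamond is spanned by $t_j$ and $u_{j+1,0}$, and has type $-c_j^{-1}$.
We call the span $V_j$ of the $u_{j,i}$ the $j$th \emph{constituent}.
It is \emph{short} if $e_j=q$, and \emph{long} otherwise.
For a long constituent we have $e_j\le q/p$, and hence $e_j\le q-4$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The constituent $V_1$ is long.
Let $V_r$ be the next long one, with $r=\infty$ if there is none.
After some formulas in Subsection~\ref{subsec:initial}, we show in Subsection~\ref{subsec:infinite} that all $c_j$ vanish if those with $j<r$ do.
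This is the step which removes the regularity assumption of~\cite{AM09}.
The opposite case is prepared in Subsection~\ref{subsec:relation} and settled in Subsection~\ref{subsec:finite}.
The converse part of the theorem is proved in Subsection~\ref{subsec:existence}.

\subsection{Initial considerations}\label{subsec:initial}

Put $z=[Yx^{q-1}]$, and adjoin to $\widehat L$ an element $Z$ acting as the derivation $[uZ]=[ux^q]$.
In an algebra of maximal class, $z$ and $Z$ would generate an iterated \emph{deflation} in the sense of~\cite{CMN}.
We write $u'_{j,i}=u_{j,q-e_j+i}$, for $0\le i<q$, for the last $q$ basis elements of $V_j$.
Thus $u'_{j,q-1}=t_j$, and $u'_{j,i}=u_{j,i}$ if $V_j$ is short.
Since $[uz]=\sum_{s=0}^{q-1}[ux^sYx^{q-1-s}]$, Equations~\eqref{eq:table} give
\begin{align}
[u'_{j,i}z]&=u_{j+1,i},&[u'_{j,i}Z]&=c_ju_{j+1,i+1}&&\text{for }0\le i\le q-2,\label{eq:ordinary}\\
[u_{j,i}z]&=0,&[u_{j,i}Z]&=u'_{j,i+e_j}&&\text{for }0\le i<q-e_j,\label{eq:fake}
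\end{align}
and $[t_jz]=u_{j+1,q-1}+c_j[u_{j+1,q-1}Y]$.
Note that~\eqref{eq:ordinary} holds for $i=q-1$ as well if $V_{j+1}$ is long or $c_j=0$.
If $V_{n+1},\dots,V_{n+j}$ are short, where $j\ge0$, then induction yields
\begin{equation}\label{eq:tops}
[t_nz^j]=t_{n+j}+(c_n+\dots+c_{n+j-1})u_{n+j+1,0}.
\end{equation}
If, in addition, $V_{n+j+1}$ is long, then
\begin{equation}\label{eq:tops2}
[t_nz^{j+1}]=u_{n+j+1,q-1}.
\end{equation}

For $j\ge1$ set $\tau_j=-[Zz^j]=[t_1z^{j-1}]$.
For $1\le j<r$, Equation~\eqref{eq:tops} shows that the element
\[
\kappa_j=\tau_j-(c_1+\dots+c_j)[\tau_jY]
\]
equals $t_j-c_ju_{j+1,0}$.
Hence
\begin{equation}\label{eq:kappa}
[\kappa_jx]=0,\quad\text{and so}\quad[ux\kappa_j]=[u\kappa_jx]\quad\text{for all }u\in\widehat L.
\end{equation}
If $r$ is finite then $\tau_r=u_{r,q-1}$ by~\eqref{eq:tops2}, whence $[\tau_rY]=0$.

\subsection{No early diamond of finite type}\label{subsec:infinite}

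\begin{lemma}\label{lemma:infinite}
If $c_j=0$ for all $j<r$, then $c_j=0$ for all $j$.
\end{lemma}

\begin{proof}
We may assume $r$ finite.
Here $\kappa_j=\tau_j$ for $j<r$.

Suppose that $V_n$ is long and $V_{n+1},\dots,V_{n+j}$ are short, where $j\ge1$.
The element $u=u_{n,q-e_n-1}$ satisfies $[uz]=0=[uY]$ and $[uZ]=t_n$.
Hence
\[
[u\tau_j]=-[t_nz^j]=-t_{n+j}-(c_n+\dots+c_{n+j-1})u_{n+j+1,0}.
\]
In particular $[u[\tau_jY]]\neq0$, and so $j\ne r$.
The same applies to every smaller positive value of $j$, and therefore $j<r$.
On the other hand,
\[
[u_{n,0}\tau_j]=-[u'_{n,e_n}z^j]=-u_{n+j,e_n}.
\]
Applying $x$ to this $q-e_n-1$ times, and using~\eqref{eq:kappa}, we get $[u\tau_j]=-t_{n+j}$.
Thus $c_n+\dots+c_{n+j-1}=0$.
As $n$ and $j$ vary, this proves that $c_i=0$ whenever $V_{i+1}$ is short.

Now let $V_n$ be long, with $n>1$.
Since $\tau_1=[zZ]$, for $0\le i<q$ we have
\[
[u'_{n-1,i}\tau_1]=[u_{n,i}Z]-c_{n-1}[u_{n,i+1}z].
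\]
This equals $u_{n,q}$ for $i=0$, and $t_n-c_{n-1}u_{n+1,0}$ for $i=q-e_n-1$.
By~\eqref{eq:kappa} the latter must be $[u_{n,q}x^{q-e_n-1}]=t_n$.
Hence $c_{n-1}=0$.
\end{proof}

Suppose that all $c_j$ vanish.
Give $x$ and $Y$ degree one, and give each $u_{j,i}$ the length of the bracket in $x$ and $Y$ which produces it in~\eqref{eq:table}.
Then $x$ and $Y$ act as operators of degree one, and so each basis element acts as an operator of its own degree.
Thus $M=\widehat L$ is a graded Lie algebra of maximal class, with two-step centralizers $\F Y$ and $\F x$ and constituent lengths $\ell_j$, and $L=\LL(M)$.
The degrees of the diamonds of $L$ determine the $\ell_j$, and hence $M$.
This proves assertion~(2) of Theorem~\ref{thm:main}.

\subsection{Relations among the diamond types}\label{subsec:relation}

Going through the constituents in order, list $u_{j,0}$ and then $u'_{j,0}$ if $V_j$ is long, and list $u'_{j,0}$ alone if $V_j$ is short.
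Call the resulting sequence $w_1,w_2,\dots$.
A position $a$ is \emph{ordinary} if $w_a=u'_{j,0}$, and then we set $(\alpha_a,\beta_a,\varepsilon_a)=(1,c_j,1)$.
It is \emph{fake} if $w_a=u_{j,0}$ with $V_j$ long, and then we set $(\alpha_a,\beta_a,\varepsilon_a)=(0,1,e_j)$.
(In $\HH(q,m)$ the fake positions correspond to the fake diamonds of the literature.)
Thus the first two fake positions are $1$ and $r+1$, and $\beta_{j+1}=c_j$ for $1\le j<r$.
Equations~\eqref{eq:ordinary} and~\eqref{eq:fake} give
\begin{equation}\label{eq:steps}
[w_ax^iz]=\alpha_a[w_{a+1}x^i],\qquad[w_ax^iZ]=\beta_a[w_{a+1}x^{i+\varepsilon_a}],
\end{equation}
for $0\le i\le q-2$ if $a$ is ordinary, and for $0\le i\le2$ if $a$ is fake.
In both cases $[w_ax^i]$ is nonzero and centralized by $Y$ for $0\le i\le q-2$.

The element $[Zz^jZ]$ acts, from the right, as the noncommutative polynomial
\[
P_j=\sum_{i=0}^j(-1)^i\binom ji\bigl(z^iZz^{j-i}Z-Zz^iZz^{j-i}\bigr).
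\]
Its \emph{value} on an interval of $j+2$ positions is the scalar obtained by matching the letters of each word with those positions, in order, and replacing a letter $z$ or $Z$ at position $b$ with $\alpha_b$ or $\beta_b$, respectively.

\begin{lemma}\label{lemma:window}
Let $1\le j<r$.
Consider an interval of $j+2$ positions in which all fake positions, except possibly the last of them, have $\varepsilon\le1$.
Then $P_j$ has value zero on that interval.
\end{lemma}

\begin{proof}
Let the interval start at $a$.
By~\eqref{eq:kappa} we have $[\kappa_jZ]=0$.
Expand $[w_a[\kappa_jZ]]$ into words in $z$, $Z$ and $Y$ acting on $w_a$, and apply each word one letter at a time.
Each word contains $Z$ exactly twice.
Hence, by the hypothesis, the exponent of $x$ in~\eqref{eq:steps} is at most $2$ whenever $z$ or $Z$ is applied at a fake position.
It never exceeds $q-2$, because $\varepsilon\le q-4$ at every position.
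Thus~\eqref{eq:steps} applies throughout, and the words involving $Y$ give zero.

A word of $P_j$ gives zero unless it has $Z$ at every fake position of the interval.
If it does, it gives its value times $[w_{a+j+2}x^i]$, where $i\le q-2$ is the same for all such words.
The conclusion follows.
\end{proof}

Call a position $a$ \emph{marked} if $\beta_a\neq0$, and in that case set $\lambda_a=-\alpha_a/\beta_a$.
Thus $\lambda_a=0$ at a fake position, while at a marked ordinary position $\lambda_a$ is the finite type $-c_j^{-1}$.
Unmarked positions have $\alpha_a=1$.
We write $n_p$ for the largest power of $p$ dividing $n$.

\begin{lemma}\label{lemma:marked}
Let $a-m<a$ be consecutive marked positions, both with $\varepsilon\le1$.
Let $a+d$ be the next marked position, with $d=\infty$ if there is none.
\begin{enumerate}
\item If $m+m_p\le r$, then $d\le m_p$.
\item If $d$ is finite and $m+d\le r$, then $m\le d_p$.
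\item If $d=m$ is a power of $p$ and $2m\le r$, then $\lambda_{a-m}+\lambda_{a+m}=2\lambda_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial coefficient $\binom{n+s-1}{s}$ is the coefficient of $T^s$ in $(1-T)^{-n}$, and so is prime to $p$ when $s=n_p$.
A word has nonzero value only if both its letters $Z$ lie at marked positions.

In~(1), suppose $s=m_p<d$.
On the interval from $a-m$ to $a+s$ only the word $Zz^{m-1}Zz^s$ has nonzero value.
Its coefficient in $P_{m+s-1}$ is $\pm\binom{m+s-1}{s}\not\equiv0$, against Lemma~\ref{lemma:window}.

In~(2), suppose $s=d_p<m$.
On the interval from $a-s$ to $a+d$ only the word $z^sZz^{d-1}Z$ has nonzero value.
Its coefficient in $P_{d+s-1}$ is $\pm\binom{d+s-1}{s}\not\equiv0$, which is again a contradiction.

In~(3) use the interval from $a-m$ to $a+m$.
The words which can contribute are $Zz^{2m-1}Z$, $z^mZz^{m-1}Z$ and $Zz^{m-1}Zz^m$.
Modulo $p$ their coefficients in $P_{2m-1}$ are $2$, $-1$ and $-1$.
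Dividing the resulting equation by $\beta_{a-m}\beta_a\beta_{a+m}$ gives the assertion.
\end{proof}

\subsection{An early diamond of finite type}\label{subsec:finite}

Assume that some $c_j$ is nonzero, and let $m$ be the least such index.
Then $m<r$ by Lemma~\ref{lemma:infinite}.
Rescale $y$ so that $c_m=-1$.
The first two marked positions are $1$ and $m+1$, with $\lambda_1=0$ and $\lambda_{m+1}=1$.

Let $m+1+d$ be the third, allowing $d=\infty$.
If $r$ is finite then $r+1$ is marked, so $m+d\le r$ in any case.
If $d$ exceeded $m_p$, assertion~(1) of Lemma~\ref{lemma:marked} would apply and give a contradiction.
Hence $d\le m_p$, and assertion~(2) gives $m\le d_p$.
We conclude that
\begin{equation}\label{eq:m}
\text{$m$ is a power of $p$, and $2m\le r$.}
\end{equation}

Lemma~\ref{lemma:marked} carries no information on the lengths of the long constituents.
They are determined by another use of~\eqref{eq:kappa}.

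\begin{lemma}\label{lemma:length}
Let $V_n$ be long, with $n>m$.
Suppose that $c_{n-m}=1$, and that $V_j$ is short and $c_j=0$ for $n-m<j<n$.
Then $e_n=1$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_m$ and $\kappa=\kappa_m=\tau+[\tau Y]$.
By~\eqref{eq:m} we have $[u\tau]=[uz^mZ]-[uZz^m]$ for all $u$.
Hence
\begin{equation}\label{eq:tau}
[u'_{n-m,i}\tau]=[u_{n,i}Z]-[u_{n,i+1}z]\qquad\text{for }0\le i\le q-2.
\end{equation}
For $i=0$ this equals $u_{n,q}$.
As $Y$ centralizes both $u'_{n-m,0}$ and $u_{n,q}$, we have $[u'_{n-m,0}\kappa]=u_{n,q}$.
By~\eqref{eq:kappa} it follows that
\begin{equation}\label{eq:predicted}
[u'_{n-m,i}\kappa]=[u_{n,q}x^i]\qquad\text{for }0\le i<q.
\end{equation}

If $e_n\ge2$ take $i=q-e_n$.
The right-hand side of~\eqref{eq:predicted} is $[t_nx]=c_nu_{n+1,1}$.
By~\eqref{eq:tau} the left-hand side is $(c_n-1)u_{n+1,1}$, the terms involving $Y$ being zero.
This is a contradiction.

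If $e_n=0$ put $t=t_{n-m}$, so that $[t\kappa]=t_n$ by~\eqref{eq:predicted}.
The element $t-[tY]$ is centralized by $x$, and hence by $Z$.
Also $[tYz^m]=[u_{n,0}z]=0$, and $[tz^m]=u_{n,q-1}$ by~\eqref{eq:tops2}.
Therefore
\[
[t\tau]-[tY\tau]=[u_{n,q-1}Z]=t_n.
\]
Now $[tY\tau]=-[u_{n-m+1,0}Zz^m]$ is zero if $m>1$, and is $-u_{n+1,0}$ if $m=1$.
In both cases it is centralized by $Y$, whence $[t\tau Y]=[t_nY]=u_{n+1,0}$.
Thus $[t\kappa]=t_n+u_{n+1,0}$, another contradiction.
\end{proof}

We now prove, by induction on $i\ge1$, that the marked positions up to $im+1$ are $1,m+1,\dots,im+1$, that $\lambda_{im+1}=i$, and that $\varepsilon_{im+1}=1$.
This holds for $i=1$.
Given the claim up to $i$, Equation~\eqref{eq:m} and Lemma~\ref{lemma:marked} show that the next marked position is $(i+1)m+1$, and that it has $\lambda=i+1$.
If this position is ordinary then it has $\varepsilon=1$ by definition.
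If it is fake, and belongs to $V_n$, then $i\equiv-1$.
The $m$ preceding positions are then ordinary, and only the first of them is marked, with $\lambda=-1$.
These are the hypotheses of Lemma~\ref{lemma:length}, which gives $\varepsilon=1$ and completes the induction.

Hence the fake positions are those congruent to $1$ modulo $pm$, and $\varepsilon_a=1$ for all $a>1$.
Because $w_2$ has degree $q$ in $L$, Equation~\eqref{eq:steps} shows that $w_a$ has degree $(a-1)(q-1)+1$ for $a>1$.
If $w_a=u'_{j,0}$, then the diamond containing $t_j=[w_ax^{q-1}]$ has degree $a(q-1)+1$ and type $-\beta_a^{-1}$.
This proves assertion~(3) of Theorem~\ref{thm:main}.

\subsection{Existence}\label{subsec:existence}

An algebra $M$ as in assertion~(2) has multiplication~\eqref{eq:table}, with all $c_j=0$ and all $\ell_j\ge q$.
The element $y=[Yx]$ sends $u_{j,\ell_j-2}$ to $-u_{j+1,0}$ and $t_j$ to $u_{j+1,1}$, and centralizes every other $u_{j,i}$.
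Hence $\LL(M)$ is a $(-1)$-algebra with all types infinite, as observed in~\cite{CM99}.

The algebras $\HH(q,m)$ are known as well~\cite{CM99,CM05,AM05}.
We give a short construction which works over every field of positive characteristic.
It rests on the Artin--Hasse exponential of a derivation, a device due to Mattarei~\cite{Mat:AH}.

Let $r=pm$ and $R=\F[T,T^{-1}]$.
Let $P$ be the algebra of divided powers over $R$ with basis $\xi^{(i)}\eta^{(j)}$, for $0\le i<q$ and $0\le j<r$.
Equip it with the Hamiltonian Lie bracket
\[
\{f,g\}=\bigl(1+T\xi^{(q-1)}\eta^{(r-1)}\bigr)(f_\xi g_\eta-f_\eta g_\xi),
\]
and let $S$ be its quotient by the central ideal $R\cdot1$.
Then $S$ is doubly graded if we assign to $T^k\xi^{(i)}\eta^{(j)}$ the \emph{degree} $q-i+(kr-j)(q-1)$ and the \emph{weight} $1-j+k(r-1)$.
The component of degree one is spanned by $x=\eta$ and $y=\xi^{(q-1)}$, of weights $0$ and $1$.
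Bracketing with $x$ sends each monomial with $i>0$ to a nonzero monomial of $S$.
The two-dimensional components have degree $a(q-1)+1$ with $a\not\equiv1\pmod r$, and all others are one-dimensional.
Each two-dimensional component is preceded by some $v=T^k\xi\eta^{(j)}$ with $0<j<r$, and is spanned by
\[
t=\{v,x\}=T^k\eta^{(j)}\quad\text{and}\quad u=\{v,y\}=T^k\xi^{(q-1)}\eta^{(j-1)}.
\]
We have $\{t,y\}=-\{u,x\}\neq0$.

Let $\Delta$ be the $m$th power of the map $f\mapsto\{\xi,f\}$.
It is a nilpotent derivation of $S$, of degree $m(q-1)$ and weight $m$.
The Artin--Hasse series $\mathcal E(X)=\exp\bigl(\sum_{s\ge0}X^{p^s}/p^s\bigr)$ has $p$-integral coefficients.
Write
\[
\mathcal E(X_1)\mathcal E(X_2)/\mathcal E(X_1+X_2)=\sum a_{k,l}X_1^kX_2^l.
\]
Taking logarithms shows that $a_{k,l}=0$ unless $p$ divides $k+l$.
It also shows that $a_{0,0}=1$, $a_{p,0}=a_{0,p}=0$, and $a_{k,p-k}\equiv(-1)^k/k$ for $0<k<p$.
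Define
\[
[fg]=\sum a_{k,l}\,T^{-(k+l)/p}\{\Delta^kf,\Delta^lg\}.
\]
After adjoining $\theta$ with $\theta^p=T^{-1}$, the invertible map $\varphi=\mathcal E(\theta\Delta)$ satisfies $\varphi[fg]=\{\varphi f,\varphi g\}$.
Hence $[fg]$ is a Lie bracket on $S$.
It respects the degree, and differs from $\{f,g\}$ by terms of higher weight.

Let $L$ be the part of $S$ of positive degree, with the new bracket.
Comparing weights, a nonzero bracket of a monomial with $x$ or $y$ is unchanged, except that $[vx]\in t+\F u$.
Also, $[uy]$ is still zero.
It follows that $L$ has the covering property.
Its components of degree $2,\dots,2q-2$ are one-dimensional of weight one, and so $L$ is a $(-1)$-algebra with parameter $q$.

For $1\le j\le m$, its $(j+1)$st diamond is preceded by $v=T\xi\eta^{(r-j)}$.
Using $\Delta^{p-k}x=T\xi^{(q-1)}\eta^{(km)}$ for $0<k<p$, we find
\[
[vx]=t+\sum_{k=1}^{p-1}\frac{(-1)^k}{k}\binom{r-j}{km}u,\qquad
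[tx]=-\sum_{k=1}^{p-1}\frac{(-1)^k}{k}\binom{r-j-1}{km}[ux],
\]
and hence
\[
[vxx]=\sum_{k=1}^{p-1}\frac{(-1)^k}{k}\binom{r-j-1}{km-1}[vyx].
\]
By Lucas' theorem the last binomial coefficient vanishes modulo $p$ if $j<m$.
If $j=m$ it is congruent to $\binom{p-2}{k-1}\equiv(-1)^{k-1}k$, and the sum equals $1$.
Thus the earliest diamond of finite type has degree $(m+1)(q-1)+1$, and $L$ falls under assertion~(3) with the given $m$.
The proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We discard the previous notation.
Let $L$ be as in Theorem~\ref{thm:three}, and let $c$ span $L_2$.
Since $[L_2c]=0=[L_3c]$, the brackets $[cg_1g_2]$ and $[cg_1g_2g_3]$ are symmetric in the $g_i\in L_1$.
Hence $L_4\cong S^2(L_1)/K$ for a nonzero space $K$ of quadratic forms, and $L_5$ is a quotient of $S^3(L_1)/KL_1$.

Suppose $\dim K=2$.
If the forms in $K$ have a common linear factor $g$, then $[cg]$ is central.
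If they have none, then $KL_1=S^3(L_1)$ and $L_5=0$.
Both are impossible, and so $K$ is spanned by one form, and $\dim L_4=2$.
That form has no linear factor $g$ over $\F$, by the covering property applied to $[cg]$.

Let $\E$ be its splitting field, with nontrivial automorphism $\sigma$ over $\F$, and put $G=L\otimes_\F\E$.
Up to a scalar the form is $xy$, for a basis $x,y$ of $G_1$ interchanged by $\sigma$.
From now on take $c=[yx]$, and put $a=[cx]$ and $b=[cy]$.
Then $[ay]=0=[bx]$.
Using $[ac]=0$, and then $0=[a[yxx]]$, we obtain
\begin{equation}\label{eq:a}
[ay]=[axy]=[axxy]=0.
\end{equation}
Let $A$ and $B$ be the ideals of $G$ generated by $a$ and by $b$.
They are interchanged by $\sigma$, and $A+B=G^3$.

It suffices to show that $A\cap B=0$.
In that case $A_i$ and $B_i$ are one-dimensional for all $i\ge3$, and $M=G/B$ is a graded Lie algebra of maximal class over $\E$.
Because $L\cap B\subseteq A\cap B$, the algebra $L$ embeds in $M$, as the $\F$-subalgebra generated by the image $U$ of $L_1$.
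As $\dim L_i=2$ for $i\ge3$, the covering property shows that $U$ meets each two-step centralizer trivially.

Suppose then, for a contradiction, that $n$ is minimal with $A_n\cap B_n\neq0$.
We have $n\ge5$.
Counting dimensions shows that $\dim A_i=\dim B_i=1$ for $3\le i<n$, and that $A_n=B_n=G_n$.
Hence $A_i=B_i=G_i$ for all $i\ge n$.

\begin{lemma}\label{lemma:nil}
Let $3\le j\le n$, and suppose that $a$ centralizes $B_3,\dots,B_j$.
Then $[B_jxx]=0$ if $j<n$, and $[B_jxxx]=0$ if $j=n$.
\end{lemma}

\begin{proof}
The hypothesis says that $[uyxx]=2[uxyx]-[uxxy]$ for $u\in B_3+\dots+B_j$.
The case $j=3$ is clear.
Let $j>3$ and let $u$ span $B_{j-1}$, so that $[uxx]=0$ by induction.
If $j<n$, then either $[ux]$ spans $B_j$, or $[ux]=0$ and $[uy]$ spans $B_j$.
In both cases $[B_jxx]=0$.
If $j=n$, then $[ux]$ is centralized by $x$, and
$[uyxxx]=2[uxyxx]=4[uxxyx]-2[uxxxy]=0$.
\end{proof}

\begin{lemma}\label{lemma:commute}
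We have $[AB]=0$.
\end{lemma}

\begin{proof}
We prove by induction on $j\ge3$ that $[AB]$ vanishes in degree $j+3$.
For $j=3$ we have $[ab]=[acy]-[ayc]=0$.
Let $j>3$.
By the inductive hypothesis, $[[a'g]b']=-[a'[b'g]]$ for homogeneous $a'\in A$, $b'\in B$ and $g\in G_1$ of total degree $j+3$.
Hence it is enough to prove that $[aB_j]=0$.
By the same rule and~\eqref{eq:a}, this will follow from
\begin{equation}\label{eq:span}
B_j=[B_{j-1}y]+[B_{j-2}yx]+[B_{j-3}yxx].
\end{equation}

For $j\le5$, Equation~\eqref{eq:span} holds because $[bx]=0$.
For $6\le j\le n+3$ it holds because $[B_{j-3}xxx]=0$, by Lemma~\ref{lemma:nil} and the inductive hypothesis.
Let $j>n+3$.
Then $a$ and $b$ centralize $G_i$ for $n\le i<j$, and so the action of $c$ commutes with those of $x$ and $y$ on these components.
Therefore $G_j$ is spanned by the spaces $[G_nx^sy^{j-n-s}]$ modulo $[G_{j-2}c]$.
Now $[G_{j-2}c]\subseteq[G_{j-2}yx]+[G_{j-1}y]$ and $[G_nx^{j-n}]=0$, and~\eqref{eq:span} follows.
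\end{proof}

Thus $c$ commutes with $x$ and $y$ in its action on $G^n$.
Lemma~\ref{lemma:nil} and its image under $\sigma$ give $[G_nx^3]=0=[G_ny^3]$ and $[A_{n-1}yy]=0$.
For $u\in G^n$ we have
\begin{equation}\label{eq:heis}
[uyx^s]=[ux^sy]+s[ux^{s-1}c].
\end{equation}
Hence $[ux^{s-1}]=0$ implies $[uyx^s]=0$.
It follows that $x$, and likewise $y$, acts locally nilpotently on $G^n$.

There is a nonzero $w\in G_n$ with $[wyy]=0$.
In fact, if $a'$ spans $A_{n-1}$ we may take $w=[a'y]$ when this is nonzero.
Otherwise we take $w=[a'x]$, since then $[a'xyy]=[a'[xyy]]=0$.
Let $u=[wy]$ if this is nonzero, and $u=w$ if not.
Then $[uy]=0=[ux^4]$, and~\eqref{eq:heis} gives
\[
0=[ux^4y^4]=24\,[uc^4].
\]
As the characteristic is not two or three, the centralizer of $c$ in $G^n$ is nonzero.
It is a graded ideal of $G$ stable under $\sigma$, so it is spanned by a graded ideal of $L$, and therefore contains some $G^s$.
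On $G^s$ the elements $x$ and $y$ act as commuting, locally nilpotent operators.
Since $G^s$ is generated by $G_s$ under their action, it has finite dimension.
This contradiction completes the proof of Theorem~\ref{thm:three}.

\begin{thebibliography}{CMNS96}

\bibitem[ACG$^+$23]{ACGMNO}
M.~Avitabile, A.~Caranti, N.~Gavioli, V.~Monti, M.~F. Newman, and E.~A. O'Brien, \emph{Thin subalgebras of Lie algebras of maximal class}, Israel J. Math. \textbf{253} (2023); arXiv:2101.11982.

\bibitem[ACM26]{ACM}
M.~Avitabile, A.~Caranti, and S.~Mattarei, \emph{Classification of Nottingham algebras}, preprint, 2026, arXiv:2603.03982.

\bibitem[AJ01]{AJ}
M.~Avitabile and G.~Jurman, \emph{Diamonds in thin Lie algebras}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{4} (2001), 597--608.

\bibitem[AJM08]{AJM}
M.~Avitabile, G.~Jurman, and S.~Mattarei, \emph{The structure of thin Lie algebras up to the second diamond}, arXiv:0812.1250.

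\bibitem[AM05]{AM05}
M.~Avitabile and S.~Mattarei, \emph{Thin Lie algebras with diamonds of finite and infinite type}, J. Algebra \textbf{293} (2005), 34--64.

\bibitem[AM09]{AM09}
M.~Avitabile and S.~Mattarei, \emph{Diamonds of finite type in thin Lie algebras}, J. Lie Theory \textbf{19} (2009), 483--505; arXiv:math/0511256.

\bibitem[Bra88]{Br}
R.~Brandl, \emph{The Dilworth number of subgroup lattices}, Arch. Math. (Basel) \textbf{50} (1988), 502--510.

\bibitem[CJ99]{CJ}
A.~Caranti and G.~Jurman, \emph{Quotients of maximal class of thin Lie algebras. The odd characteristic case}, Comm. Algebra \textbf{27} (1999), 5741--5748.

\bibitem[CM99]{CM99}
A.~Caranti and S.~Mattarei, \emph{Some thin Lie algebras related to Albert-Frank algebras and algebras of maximal class}, J. Austral. Math. Soc. Ser. A \textbf{67} (1999), 157--184.

\bibitem[CM05]{CM05}
A.~Caranti and S.~Mattarei, \emph{Gradings of non-graded Hamiltonian Lie algebras}, J. Aust. Math. Soc. \textbf{79} (2005), 399--440.

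\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei, and M.~F. Newman, \emph{Graded Lie algebras of maximal class}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4021--4051.

\bibitem[CMNS96]{CMNS}
A.~Caranti, S.~Mattarei, M.~F. Newman, and C.~M. Scoppola, \emph{Thin groups of prime-power order and thin Lie algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{47} (1996), 279--296.

\bibitem[CN00]{CN}
A.~Caranti and M.~F. Newman, \emph{Graded Lie algebras of maximal class. II}, J. Algebra \textbf{229} (2000), 750--784.

\bibitem[GMY01]{GMY}
N.~Gavioli, V.~Monti, and D.~S. Young, \emph{Metabelian thin Lie algebras}, J. Algebra \textbf{241} (2001), 102--117.

\bibitem[Jur05]{Ju}
G.~Jurman, \emph{Graded Lie algebras of maximal class. III}, J. Algebra \textbf{284} (2005), 435--461.

\bibitem[Mat05]{Mat:AH}
S.~Mattarei, \emph{Artin-Hasse exponentials of derivations}, J. Algebra \textbf{294} (2005), 1--18.

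\bibitem[Mat20]{Mat:const}
S.~Mattarei, \emph{Constituents of graded Lie algebras of maximal class and chain lengths of thin Lie algebras}, arXiv:2011.04110.

\bibitem[Mat21]{Mat:sandwich}
S.~Mattarei, \emph{A sandwich in thin Lie algebras}, arXiv:2102.12662.

\end{thebibliography}

\end{document}
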